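\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}
\setitemize{label=$\triangleright$}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Dfk}{\mathfrak{D}}
\newcommand{\refined}{\mathrm{ref}}
\newcommand{\cl}[1]{\left(\begin{smallmatrix} d_1 & #1 \\ 0 & d_2 \end{smallmatrix}\right)}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Main Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\begin{document}

\title[Multiple cover formulas by scaling]{Multiple cover formulas for tropical abelian surfaces by scaling a linear system}
\author{Claude}
\date{Autonomous unpublished manuscript}

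\begin{abstract}
We give an elementary proof of Blomme's four multiple cover formulas for the classical and refined counts of tropical curves through points in an abelian surface. In a stretched surface, the genus $g$ curves with a given diagram are the solutions of $2g-1$ linear congruences in $2g-2$ unknowns. Scaling the diagram by $n$ scales the matrix of these congruences by $n$, and the formulas follow without solving them.

We also show that, in divisible classes, the formulas require certain curves with quadrivalent vertices to be counted, and we prove that the resulting counts are invariant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Setting}

\subsubsection{Curves in abelian surfaces} Curves of genus $g$ in a fixed class of an abelian surface move in dimension $g$, so one may count those through $g$ points. J.~Bryan and N.~C.~Leung \cite{BL} did this for primitive classes. G.~Oberdieck \cite{Ob} conjectured a \textit{multiple cover formula}, which expresses the invariants of any class in terms of primitive ones.

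\subsubsection{Tropical counts and their refinements} The tropical version of the problem counts balanced graphs in a real torus $\TT A=N_\RR/\Lambda$, whose class $C$ is a $2\times 2$ integer matrix. T.~Nishinou \cite{Ni} related it to the complex problem. T.~Blomme \cite{Bl1,Bl2} attached four counts to it: two integers $M_{g,C}$ and $N_{g,C}$, and two Laurent polynomials $BG_{g,C}$ and $R_{g,C}$ that refine them in the manner of F.~Block and L.~G\"ottsche \cite{BG}. They are defined in Section \ref{sec-problem}.

\subsubsection{Known proofs} Blomme obtained multiple cover formulas for the four counts in \cite[Theorem 4.10]{Bl2}. He encodes the curves of a stretched surface by \textit{pearl diagrams}, a circular version of the floor diagrams of \cite{BM}. He finds the number of curves with a given diagram by computing the maximal minors of a lattice map with a pruning algorithm. He then compares several families of diagram multiplicities by arithmetic convolution.

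His later proof \cite{Bl3} needs no diagrams. It rests on Nishinou's correspondence theorem and on the deformation invariance of reduced Gromov--Witten invariants, and it does not reach the refined counts. The Gromov--Witten analogue of the refined formula has been proved by Blomme and F.~Carocci \cite{BC}, using a degeneration formula and correlated invariants, and by Oberdieck and R.~Pandharipande \cite{OP}, using stable pairs. Both papers go far beyond point conditions.

\subsection{Results}

\subsubsection{The formulas} Write $(d_1,d_2)$ for the class $\cl{0}$.

\begin{theom}
For $g\geqslant 2$ and $d_1,d_2\geqslant 1$, with $k$ running over the divisors of $\gcd(d_1,d_2)$,
\begin{align*}
\textup{(i)} && M_{g,(d_1,d_2)} &=\sum_k k^{4g-4}\,N_{g,(1,d_1d_2/k^2)},\\
\textup{(ii)} && N_{g,(d_1,d_2)} &=\sum_k k^{4g-3}\,N_{g,(1,d_1d_2/k^2)},\\
\textup{(iii)} && BG_{g,(d_1,d_2)}(q) &=\sum_k k^{2g-2}\,BG_{g,(1,d_1d_2/k^2)}(q^k),\\
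\textup{(iv)} && R_{g,(d_1,d_2)}(q) &=\sum_k k^{2g-1}\,R_{g,(1,d_1d_2/k^2)}(q^k).
\end{align*}
\end{theom}

Our proof is purely tropical and quotes no outside result. We do not discuss complex curves or the companion problem of curves in a fixed linear system.

\subsubsection{The method} A curve with a given diagram is determined by $2g-2$ points of $\RR/\ZZ$, subject to a system of congruences $\Phi z\equiv c$. Up to sign, each non-zero entry of $\Phi$ is either the weight of a horizontal edge or the number of turns of a pearl. Multiplying all these integers by $n$ replaces $\Phi$ by $n\Phi$. The factor $n^{2g-2}$ in (iii) is therefore just the degree of multiplication by $n$ on $(\RR/\ZZ)^{2g-2}$. The other three formulas are formal consequences of (iii).

The stretching, the pearls, the gluing congruences and the idea of comparing the classes $\cl{0}$ and $\cl{1}$ all come from \cite{Bl2}. So does the scaling, which is applied there to explicit formulas for the multiplicities. We apply it directly to the matrix. No minor has to be computed, and no auxiliary multiplicities or convolution identities between them are needed. We also give a closed formula for the shape of a pearl, which replaces the theory of curves in cylinders used in \cite{Bl2}.

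\subsubsection{Which curves are counted} One point in the definition of the counts needs correcting. According to \cite{Bl1,Bl2}, curves through generic points are trivalent. In a divisible class this can fail, because two curves of smaller classes may be joined at a point where they cross. The diagram count of \cite[Section 4.2]{Bl2} tacitly includes such curves, and treats the crossing as two trivalent vertices at the same place. We make this convention explicit. It is necessary: if only trivalent curves are counted, the formulas are false for $g=4$ and $C=(2,2)$ (Example \ref{ex-crossing}). It changes nothing for primitive classes (Remark \ref{rem-primitive}).

The statement of the Main Theorem presupposes that the counts do not depend on the surface or on the points. In \cite{Bl2} this is quoted from \cite{Bl1}, where crossings are not counted, so we include a proof.

\subsection{Organization}

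Section \ref{sec-tools} contains two pieces of linear algebra, and Section \ref{sec-curves} sets up the enumerative problem. The Main Theorem is proved in Section \ref{sec-main}. Section \ref{sec-invariance}, which is independent of Section \ref{sec-main}, shows that the counts are well defined.

\section{Toolbox}\label{sec-tools}

Throughout, $N=\ZZ e_1\oplus\ZZ e_2$ with $\det(e_1,e_2)=1$, and $[m]=q^{m/2}-q^{-m/2}$.

\subsection{Congruences with one extra equation}

\begin{lem}\label{lem-congruences}
Let $\Phi$ be an integer matrix with $r+1$ rows and $r$ columns. Assume that the linear relations between its rows are the multiples of one non-zero vector $\rho\in\ZZ^{r+1}$, and let $n$ be the gcd of the entries of $\rho$. Let $\nu(\Phi)$ be the order of the kernel of $\Phi:(\RR/\ZZ)^r\to(\RR/\ZZ)^{r+1}$.
\begin{enumerate}
\item For $c\in\RR^{r+1}$, the system $\Phi z\equiv c$ has $\nu(\Phi)$ solutions in $(\RR/\ZZ)^r$ if $\rho\cdot c\in n\ZZ$, and none otherwise.
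\item For every $k\geqslant 1$, we have $\nu(k\Phi)=k^r\nu(\Phi)$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix has rank $r$, so $\nu(\Phi)$ is finite and $\Phi(\RR^r)=\rho^\perp$. The system is solvable exactly when $c\in\rho^\perp+\ZZ^{r+1}$, that is, when $\rho\cdot c\in n\ZZ$. Its solutions then form a coset of the kernel. For (2), multiplication by $k$ on $(\RR/\ZZ)^r$ is onto and has fibers of size $k^r$.
\end{proof}

\subsection{Trees in the plane}\label{sec-trees}

We use the moments of G.~Mikhalkin \cite{Mi}. Let $T$ be a trivalent tree. Give each leaf $j$ a \textit{slope} $u_j\in N$ and a \textit{moment} $\mu_j\in\RR$, with $\sum u_j=0$ and $\sum\mu_j=0$. For an oriented edge $e$, let $u_e$ and $\mu_e$ be the sums of the $u_j$ and of the $\mu_j$ over the leaves ahead of $e$. The edges ending at leaves are the \textit{legs}. We call $T$ \textit{regular} if at no vertex $V$ are the three slopes collinear. We write $m_V$ for the absolute value of the determinant of two of them.

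Let $T$ be regular, and attach to each edge the line $\{p\in N_\RR:\det(p,u_e)=\mu_e\}$. The equations of the three edges leaving a vertex add up to zero, so their lines meet in one point. We place the vertex there. This is the only drawing of $T$ with each edge parallel to its slope and each leg on its line, because in any such drawing the numbers $\det(p,u_e)$, for $p\in e$, are balanced at the vertices.

For an inner edge $e$ from $V$ to $V'$, define its \textit{length} $l_e\in\RR$ by $V'-V=l_eu_e$. The $l_e$ are rational linear forms in $\mu$. They are linearly independent, since $T$ can be drawn with any lengths. Let $v_1,v_2$ be the outgoing slopes of the other edges at $V$, let $v_3,v_4$ be those at $V'$, and let $\eta_1,\dots,\eta_4$ be the corresponding moments. With $\Delta_{ij}=\det(v_i,v_j)$, we have
\begin{equation}\label{eq-length}
\Delta_{12}(\Delta_{31}-\Delta_{23})\,l_e=\Delta_{23}\eta_1+\Delta_{31}\eta_2+\Delta_{12}\eta_3 .
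\end{equation}
To see this, apply $\det(V,\cdot)$ to $\Delta_{23}v_1+\Delta_{31}v_2+\Delta_{12}v_3=0$, and use $V=V'+l_e(v_1+v_2)$ in the last term. Note that $m_V=|\Delta_{12}|$ and $m_{V'}=|\Delta_{31}-\Delta_{23}|$.

\section{Tropical curves, multiplicities and invariants}\label{sec-curves}

\subsection{Curves in a torus}

Let $\TT A=N_\RR/\Lambda$, where $\Lambda=\ZZ\lambda_1\oplus\ZZ\lambda_2$ is a lattice. A \textit{tropical curve} is a map from a compact connected metric graph $\Gamma$ to $\TT A$ that is affine on each edge $e$, with slope $u_e\in N\smallsetminus\{0\}$, and whose outgoing slopes add up to zero at each vertex. Its \textit{genus} is $b_1(\Gamma)$. Its \textit{class} is the homology class of the cycle $\sum u_e\,e$:
$$C=\lambda_1\otimes c_1+\lambda_2\otimes c_2\in H_1(\TT A,N)=\Lambda\otimes N.$$
We identify $C$ with the matrix whose columns are $c_1$ and $c_2$. Thus $c_1$ is the total slope crossing a loop of class $\lambda_2$, and $c_2$ is the total slope crossing a loop of class $\lambda_1$.

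\begin{lem}\label{lem-bounds}
Let $\Gamma$ be a tropical curve of class $C$ with edge lengths $l_e$. Then
\begin{equation}\label{eq-tensor}
\sum_e l_e\,u_e\otimes u_e=\lambda_1\otimes c_1+\lambda_2\otimes c_2\quad\text{in }N_\RR\otimes N_\RR.
\end{equation}
Every edge satisfies $|\det(u_e,\lambda_2)|\leqslant|\det(c_1,\lambda_2)|$ and $|\det(u_e,\lambda_1)|\leqslant|\det(c_2,\lambda_1)|$.
\end{lem}

\begin{proof}
The inclusion $H_1(\TT A,\ZZ)=\Lambda\subset N_\RR$ sends a cycle to the sum of the displacements of its edges, and the displacement of $e$ is $l_eu_e$. This gives \eqref{eq-tensor}, as in \cite{Bl3}. If $u_e$ is not parallel to $\lambda_2$, take a straight loop of class $\lambda_2$ that meets $e$ and avoids the vertices. Orient all the edges that cross it towards the same side. Their slopes $u$ add up to $\pm c_1$, and the numbers $\det(u,\lambda_2)$ all have the same sign. This gives the first inequality, and the second is symmetric.
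\end{proof}

\subsection{The enumerative problem}\label{sec-problem}

Fix $g\geqslant 2$ and a matrix $C$ with $\det C>0$. In view of \eqref{eq-tensor}, the space of constraints is
$$\B=\{\xi=(\lambda_1,\lambda_2,p_1,\dots,p_g)\in N_\RR^{g+2}\ :\ \lambda_1\otimes c_1+\lambda_2\otimes c_2\text{ is symmetric positive definite}\}.$$
It is an open convex cone in the hyperplane $\det(\lambda_1,c_1)+\det(\lambda_2,c_2)=0$. A \textit{wall} is the zero set in $\B$ of a rational linear form that does not vanish identically on $\B$. A point $\xi$ is \textit{generic} if it lies on no wall.

A \textit{crossing} is a quadrivalent vertex with outgoing slopes $u,-u,v,-v$, where $\det(u,v)\neq0$.

\begin{defi}\label{def-solution}
A \textit{solution} at $\xi$ is a tropical curve of genus $g$ and class $C$, with $g$ markings mapped to $p_1,\dots,p_g$, such that:
\begin{enumerate}[label=(\alph*)]
\item each vertex is either trivalent with non-collinear slopes, or a crossing;
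\item the markings lie inside edges, and their complement is a tree.
\end{enumerate}
\end{defi}

The solutions without crossings are the curves counted in \cite{Bl1}. We regard a crossing as \textit{two} vertices, each with $m_V=|\det(u,v)|$, so that every solution has $2g-2$ vertices. Let $\delta_\Gamma$ be the largest integer dividing all the slopes of $\Gamma$, and let $\varphi$ be Euler's function. The multiplicities of \cite{Bl2} are
$$m_\Gamma=\prod_V m_V,\qquad m^\refined_\Gamma=\prod_V[m_V],\qquad M_\Gamma=\sum_{k|\delta_\Gamma}k^{2g-2}\varphi(k)\,m_\Gamma^\refined(q^{1/k}).$$
Summing over the solutions at a generic $\xi$, we set
$$M_{g,C}=\sum m_\Gamma,\qquad N_{g,C}=\sum\delta_\Gamma m_\Gamma,\qquad BG_{g,C}=\sum m_\Gamma^\refined,\qquad R_{g,C}=\sum M_\Gamma.$$

The count $BG$ determines the other three. Indeed, multiplying slopes by $k$ and dividing lengths by $k$ identifies the solutions of class $C/k$ with the solutions of class $C$ such that $k|\delta_\Gamma$. This multiplies each $m_V$ by $k^2$, so
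\begin{equation}\label{eq-R}
R_{g,C}(q)=\sum_{k|C}k^{2g-2}\varphi(k)\,BG_{g,C/k}(q^k).
\end{equation}
Since $[m]/[1]\to m$ as $q\to1$, and $\sum_{k|\delta}\varphi(k)=\delta$, we also have
\begin{equation}\label{eq-limits}
M_{g,C}=\lim_{q\to1}\frac{BG_{g,C}}{[1]^{2g-2}},\qquad N_{g,C}=\lim_{q\to1}\frac{R_{g,C}}{[1]^{2g-2}}.
\end{equation}

\begin{prop}\label{prop-invariance}
The sum $BG_{g,C}$ is finite and does not depend on the generic point $\xi\in\B$.
\end{prop}

The proof is in Section \ref{sec-invariance}. Changing the bases of $N$ and $\Lambda$ puts $C$ in Smith normal form. Hence the counts depend only on $g$, on $\det C$ and on the gcd of the entries of $C$.

\subsection{Types}\label{sec-types}

Cut a solution at its markings and lift it to $N_\RR$. The result is a tree with leaves $j=\pm1,\dots,\pm g$. The leaf $j$ has an outgoing slope $u_j$ and lies at a point $q_j=p_{|j|}+\theta_j$, where
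$$u_{-j}=-u_j,\qquad \theta_j\in\Lambda,\qquad \sum_j\theta_j\otimes u_j=C.$$
We make these \textit{leaf data} unique by taking $\theta_1=0$ and $u_1,\dots,u_g$ lexicographically positive. We record each $\theta_j$ by its coordinates in the basis $(\lambda_1,\lambda_2)$, so that leaf data make sense for all $\xi$.

A \textit{type} consists of leaf data and a regular tree with these leaves. A solution has a type, once each crossing is split in one of the two regular ways by an edge of length zero. Conversely, a type can be drawn at any $\xi\in\B$ as in Section \ref{sec-trees}, using the moments $\mu_j=\det(q_j,u_j)$, whose sum vanishes on $\B$. If the leg $j$ starts at $V$, we define its length by $q_j-V=l_ju_j$. All lengths are rational linear forms in $\xi$. \textit{Sliding} $p_i$ in the direction $u_i$ changes $l_i$ and $l_{-i}$ by opposite non-zero amounts, and changes no other length.

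\begin{lem}\label{lem-types}
Suppose that all lengths of a type are non-negative at a generic $\xi$. Then projecting its drawing to $\TT A$, contracting the edges of length zero and gluing the leaves $\pm i$ gives a solution.
\end{lem}

\begin{proof}
A length that vanishes at $\xi$ vanishes on all of $\B$. By sliding, this does not happen for a leg. It remains to show that the inner edges with $l_e\equiv0$ are disjoint and contract to crossings.

Call a set of leaves \textit{closed} if it is stable under $j\mapsto-j$. Its slopes then add up to zero, so a single branch of the tree is never closed. In \eqref{eq-length}, the four branches around $e$ have coefficients $\Delta_{23},\Delta_{31},\Delta_{12},0$, which are not all equal. If $l_e\equiv0$, moving $p_i$ shows that the leaves $i$ and $-i$ lie in branches with the same coefficient. So the four branches form two closed pairs. By regularity, each pair has one branch at each end of $e$. Hence $e$ contracts to a crossing.

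Suppose that two such edges meet at a vertex, and let $F$ be the third branch there. Then $F\cup F'$ and $F\cup F''$ are closed, for some branch $F'$ beyond the first edge and some branch $F''$ beyond the second. Their intersection $F$ is then closed, a contradiction.
\end{proof}

\begin{rem}\label{rem-primitive}
The proof shows that, at a generic $\xi$, a crossing separates a solution into two tropical curves. By \eqref{eq-tensor} and genericity, their classes are positive rational multiples of $C$. So there are no crossings when $C$ is primitive.
\end{rem}

\section{Pearl diagrams and the multiple cover formulas}\label{sec-main}

\subsection{Stretched constraints}

Let $C=\cl{a}$ with $d_1,d_2\geqslant1$ and $a\in\ZZ$. Given real numbers $s,t,L$, we use the coordinates $(x,y)$ on $N_\RR$ and the lattice $\Lambda$ for which
$$e_1=(1,0),\qquad e_2=(-s,1),\qquad\lambda_1=(L,t),\qquad\lambda_2=(0,1).$$
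A vector $(\alpha,\beta)$ lies in $N$ if and only if $\beta$ and $\alpha+s\beta$ are integers. The tensor $\lambda_1\otimes c_1+\lambda_2\otimes c_2$ is symmetric if and only if
\begin{equation}\label{eq-twist}
d_2s-d_1t=a,
\end{equation}
and it is then diagonal with entries $Ld_1$ and $d_2$.

Write $p_i=(x_i,y_i)$. We say that the constraints are \textit{stretched} if \eqref{eq-twist} holds and the intervals $I_i=[x_i-d_1d_2,\,x_i+d_1d_2]$ are disjoint, in increasing order, and contained in $(0,L)$. Up to homothety, such constraints fill a non-empty open subset of $\B$. We fix a generic one.

By Lemma \ref{lem-bounds}, the slopes $(\alpha_e,\beta_e)$ of a curve of class $C$ satisfy $|\alpha_e|\leqslant d_1$ and $\sum l_e\beta_e^2=d_2$. So the non-horizontal edges have small total width:
\begin{equation}\label{eq-width}
\sum_{\beta_e\neq0}l_e|\alpha_e|\leqslant d_1d_2.
\end{equation}

\subsection{Diagrams and their congruences}

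The following objects are the pearl diagrams of \cite{Bl2}, together with what is called loop data there.

\begin{defi}
A \textit{diagram} $\Dfk$ is an oriented graph on the vertices $1,\dots,g$, whose edges we call \textit{links}, with the following structure.
\begin{itemize}
\item Each vertex $i$ is either a \textit{pearl}, carrying two integers $k_i,b_i\geqslant1$, or is \textit{flat}, with one incoming and one outgoing link.
\item Each link $e:i\to j$ carries integers $w_e\geqslant1$ and $r_e\geqslant0$, with $r_e\geqslant1$ if $j\leqslant i$. At every vertex, the incoming and the outgoing weights $w_e$ have the same sum.
\item The complement of the flat vertices is a tree.
\end{itemize}
Its \textit{bidegree} is $\left(\sum w_er_e,\ \sum k_ib_i\right)$.
\end{defi}

Let $\Dfk$ have bidegree $(d_1,d_2)$. The intervals $[x_i,x_j+r_eL]$, taken with weights $w_e$, form a cycle of degree $d_1$ in $\RR/L\ZZ$. So \textit{the total weight leaving any vertex is at most $d_1$}. In particular, there are finitely many diagrams of this bidegree.

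A \textit{flag} $f=(i,e)$ is a pearl $i$ together with an adjacent link $e$. We set $\epsilon_f=1$ if $e$ leaves $i$, and $\epsilon_f=-1$ otherwise. If there are $P$ pearls, the tree condition shows that $P-1$ links join two pearls and that the other $2(g-P)$ join a pearl to a flat vertex. So there are $2g-2$ flags, while pearls and links together number $2g-1$. Take one unknown $z_f\in\RR/\ZZ$ for each flag, and consider the following congruences modulo $1$:
\begin{align}
\sum_{f=(i,e)\text{ at }i}\epsilon_f\,w_e\,z_f&\equiv b_is &&\text{for each pearl }i,\label{eq-pearl}\\
\sum_{f=(i,e)\text{ on }e}\epsilon_f\,k_i\,z_f&\equiv y_{j'}-y_j+r_et &&\text{for each link }e:j\to j'.\label{eq-link}
\end{align}
We denote their $(2g-1)\times(2g-2)$ matrix by $\Phi_\Dfk$.

\subsection{From curves to congruences and back}

\begin{prop}\label{prop-bijection}
The solutions of class $C$ are in bijection with the pairs $(\Dfk,z)$, where $\Dfk$ is a diagram of bidegree $(d_1,d_2)$ and $z$ satisfies \eqref{eq-pearl} and \eqref{eq-link}. The solution corresponding to $(\Dfk,z)$ has refined multiplicity
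$$m_\Dfk(q)=\prod_{f=(i,e)}[b_iw_e].$$
\end{prop}

\begin{proof}
\textbf{Step A: the diagram of a solution.} Call \textit{pearls} of a solution $\Gamma$ the connected components of the union of its closed non-horizontal edges. Every vertex lies on a pearl. The vertical components of the slopes form a nowhere zero flow on a pearl, so each of its edges lies on one of its cycles. Every cycle contains a marking, and by \eqref{eq-width} a pearl contains at most one marking. Therefore each pearl is a circle with exactly one marking, say the $i$-th.

Oriented upwards, this circle has a constant vertical slope $b_i\geqslant1$. By \eqref{eq-width}, it stays in the strip $x\in I_i$, so its class is $k_i\lambda_2$ with $k_i\geqslant1$. Lift it to the cylinder $N_\RR/\ZZ\lambda_2$ through $p_i$. We parametrize it by $z\in\RR/\ZZ$, with the marking at $z=0$ and with height $y=y_i+k_iz$.

The remaining markings are the flat vertices. They cut the horizontal edges into links, which we orient to the right, with slopes $(w_e,0)$. In the cylinder, a link $e:i\to j$ goes from the lift of $i$ through $p_i$ to the lift of $j$ through $p_j+r_e\lambda_1$, for some $r_e\in\ZZ$. Contracting the pearls gives a graph that inherits the balancing and tree conditions from $\Gamma$. In particular $i\neq j$ for every link, and as links go to the right, the $r_e$ satisfy the required inequalities. We have obtained a diagram $\Dfk$.

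The circle $x=0$ meets no pearl and meets each link $r_e$ times, so $c_1=(\sum w_er_e,0)$. The vertical components of the slopes define a cycle of class $(\sum k_ib_i)\lambda_2$, so $c_2$ has height $\sum k_ib_i$. Hence $\Dfk$ has bidegree $(d_1,d_2)$. A trivalent vertex carries one flag $(i,e)$ and a crossing carries two, and $m_V=b_iw_e$ in each case. This gives the multiplicity.

\textbf{Step B: the congruences.} For $f=(i,e)$, let $z_f$ be the parameter of the point where $e$ is attached to the pearl $i$. Congruence \eqref{eq-link} says that the two ends of a link have the same height in the cylinder.

Let $(\alpha(z),b_i)$ be the slope of the pearl $i$ at $z$. Balancing says that the step function $\alpha$ jumps by $-\epsilon_fw_e$ at each $z_f$. The pearl closes up if and only if $\alpha$ has mean zero. Since $\sum_{f\text{ at }i}\epsilon_fw_e=0$, exactly one step function has these two properties, namely
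\begin{equation}\label{eq-shape}
\alpha(z)=\sum_{f=(i,e)\text{ at }i}\epsilon_f\,w_e\,\{z-z_f\},
\end{equation}
where $\{\cdot\}$ is the fractional part. Modulo $1$, it equals $-\sum\epsilon_fw_ez_f$. So \eqref{eq-pearl} says exactly that $\alpha+sb_i$ takes integer values, that is, that the slopes of the pearl lie in $N$.

\textbf{Step C: the converse.} Given $(\Dfk,z)$, draw each pearl through $p_i$ with the slopes \eqref{eq-shape}. We have $|\alpha|\leqslant d_1$, since at most this weight enters or leaves $i$. The pearl has length $k_i/b_i\leqslant d_2$, so it stays in the strip $x\in I_i$. By \eqref{eq-link} and the inequalities on $r_e$, the links can then be drawn as horizontal segments going to the right. This gives a tropical curve. As in Step A, its class is $\cl{a'}$ for some $a'$, and \eqref{eq-tensor} forces $a'=d_2s-d_1t=a$.

If some flags or the marking of a pearl coincide, separate them by edges of length zero. Cutting at the markings now gives a type with non-negative lengths. By Lemma \ref{lem-types}, the curve is a solution. By Step B, it is the only solution with data $(\Dfk,z)$.
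\end{proof}

\subsection{Scaling the diagrams}

The \textit{content} of a diagram is the gcd of all its $k_i$ and $w_e$.

\begin{lem}\label{lem-count}
A diagram $\Dfk$ of bidegree $(d_1,d_2)$ corresponds to $\nu(\Phi_\Dfk)$ solutions of class $\cl{a}$ if its content divides $a$, and to none otherwise.
\end{lem}

\begin{proof}
A vector $(\rho_i,\rho_e)$ is a relation between the rows of $\Phi_\Dfk$ if and only if $\rho_iw_e+\rho_ek_i=0$ for every flag $(i,e)$. The complement of the flat vertices is connected, so the relations are the multiples of $\rho=(k_i,-w_e)$. The product of $\rho$ with the right-hand side of the system is
$$s\sum_i k_ib_i-t\sum_e w_er_e-\sum_{e:j\to j'}w_e(y_{j'}-y_j)=d_2s-d_1t=a,$$
where the third sum vanishes by balancing. We conclude by Lemma \ref{lem-congruences}(1).
\end{proof}

Let $n\Dfk$ be the diagram obtained by multiplying all the $k_i$ and $w_e$ by $n$, keeping the $b_i$ and $r_e$. This multiplies the bidegree by $n$, and every diagram of content $n$ is $n\Dfk$ for a unique $\Dfk$ of content $1$. We have $\Phi_{n\Dfk}=n\Phi_\Dfk$, so Lemma \ref{lem-congruences}(2) and the formula for $m_\Dfk$ give
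\begin{equation}\label{eq-scaling}
\nu(\Phi_{n\Dfk})=n^{2g-2}\,\nu(\Phi_\Dfk),\qquad m_{n\Dfk}(q)=m_\Dfk(q^n).
\end{equation}

\subsection{Proof of the formulas}

\begin{proof}[Proof of the Main Theorem]
Let $\Omega_{d_1,d_2}(q)$ be the sum of $\nu(\Phi_\Dfk)\,m_\Dfk(q)$ over the diagrams of bidegree $(d_1,d_2)$ and content $1$. It does not involve $a$. Sorting the diagrams by content, Proposition \ref{prop-bijection}, Lemma \ref{lem-count} and \eqref{eq-scaling} give
$$BG_{g,\cl{a}}(q)=\sum_{n|\gcd(d_1,d_2,a)}n^{2g-2}\,\Omega_{d_1/n,\,d_2/n}(q^n).$$
For $a=1$, the class is primitive of determinant $d_1d_2$ and the sum has one term. Hence $\Omega_{d_1,d_2}=BG_{g,(1,d_1d_2)}$ for all $d_1,d_2$. The case $a=0$ is now formula (iii).

Inserting (iii) in \eqref{eq-R}, we get
$$R_{g,(d_1,d_2)}(q)=\sum_{n|\gcd(d_1,d_2)}n^{2g-2}\Big(\sum_{k|n}\varphi(k)\Big)BG_{g,(1,d_1d_2/n^2)}(q^n).$$
The inner sum equals $n$, and $R=BG$ for primitive classes. This is (iv).

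Finally, divide (iii) and (iv) by $[1]^{2g-2}$ and let $q\to1$. The substitution of $q^k$ for $q$ contributes a further factor $k^{2g-2}$, and $M=N$ for primitive classes. By \eqref{eq-limits}, we obtain (i) and (ii).
\end{proof}

\subsection{Two computations}

\begin{expl}\label{ex-primitive}
A diagram of bidegree $(1,n)$ is the cycle $1\to2\to\cdots\to g\to1$, with all weights $1$ and exactly one flat vertex. In the kernel of $\Phi_\Dfk$, the two flags of the pearl $i$ sit at a common $k_i$-torsion point, so $\nu(\Phi_\Dfk)=\prod k_i$. We recover the formula of \cite{Bl2} for primitive classes:
$$BG_{g,(1,n)}=g\sum_{k_1b_1+\cdots+k_{g-1}b_{g-1}=n}\ \prod_{i=1}^{g-1}k_i[b_i]^2.$$
\end{expl}

\begin{expl}\label{ex-crossing}
Take $g=4$ and $C=(2,2)$, with stretched constraints. By Example \ref{ex-primitive}, $N_{4,(1,4)}=72$ and $N_{4,(1,1)}=0$. So the right-hand sides of (i) and (ii) equal $72$.

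Split the four points into two pairs, which can be done in $3$ ways. Through each pair pass $2$ curves of genus $2$ and class $(1,1)$, each made of one pearl and one horizontal edge. Choose one curve for each pair. The horizontal edge of each crosses the pearl of the other once. Joining them at one of these $2$ points gives a solution of genus $4$ and class $(2,2)$, with a crossing and with multiplicity $1$. There are $3\cdot2^2\cdot2=24$ such solutions. The trivalent solutions therefore contribute at most $48$, and all four formulas fail if crossings are left out.
\end{expl}

\section{Invariance of the counts}\label{sec-invariance}

We prove Proposition \ref{prop-invariance} by wall-crossing, following the pattern of the planar case \cite{GM,IM}. The only new feature is the presence of crossings, which we remove by perturbing the moments.

\subsection{The local count}

The next lemma is standard, and the identity behind it is the one used in \cite{IM}.

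\begin{lem}\label{lem-local}
Fix the slopes of the leaves. The sum of $\prod_V[m_V]$ over the regular trees whose inner edges all have positive length is the same for all general moments $\mu$. For the four slopes of a crossing, exactly one of the two regular trees contributes.
\end{lem}

\begin{proof}
Let $\mu$ pass through a general point of a hyperplane. The lengths in a tree are independent linear forms, so a tree that appears or disappears has exactly one edge of length zero there. Contracting it gives a quadrivalent vertex. The three ways to split this vertex correspond to the cyclic permutations of the indices $1,2,3$ in \eqref{eq-length}, and these leave the right-hand side unchanged. So a regular splitting has positive length on the side of the hyperplane given by the sign of the coefficient of $l_e$. Up to a common factor, these trees change the sum by
$$[\Delta_{12}][\Delta_{31}-\Delta_{23}]+[\Delta_{23}][\Delta_{12}-\Delta_{31}]+[\Delta_{31}][\Delta_{23}-\Delta_{12}],$$
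where the term of a non-regular splitting is zero. Expanding shows that this expression vanishes.

For a crossing, take $v_2=-v_1$. Then $\Delta_{12}=0$ and $\Delta_{23}=\Delta_{31}$. The coefficients of $l_e$ for the two regular trees are $\pm\Delta_{23}^2$, so their lengths are opposite.
\end{proof}

\subsection{Crossing a wall}

\begin{proof}[Proof of Proposition \ref{prop-invariance}]
For $\xi$ in a compact subset of $\B$, Lemma \ref{lem-bounds} bounds the slopes and the lengths of the solutions, hence also the $\theta_j$. So only finitely many types occur, and the count is finite.

The points of $\B$ on at most one wall form a connected set, since we remove only countably many subspaces of codimension $2$. Let $\xi_0$ be such a point. It suffices to show that the count is the same at all generic $\xi$ near $\xi_0$. By finiteness, the type of a solution at such a $\xi$ has non-negative lengths at $\xi_0$. Drawing it at $\xi_0$ and contracting the edges of length zero gives a marked curve $\Gamma_0$, the \textit{limit} of the solution. There are finitely many limits. We show that the total multiplicity of the solutions with a given limit does not depend on $\xi$.

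\textbf{Case A: no leg has length zero at $\xi_0$.} Cutting $\Gamma_0$ at its markings gives a tree $T_0$ with leaf data. Consider the types obtained by replacing each vertex $W$ of $T_0$ by a regular tree. At $\xi_0$ they all have the same drawing as $T_0$, because the lines of the edges at each $W$ are concurrent. So near $\xi_0$, the edges of $T_0$ have positive length in all of them. By Lemma \ref{lem-types}, the solutions with limit $\Gamma_0$ come from those types whose new edges have non-negative lengths at $\xi$.

Now move the $2g$ moments at $\xi$ slightly, to a general point of the hyperplane $\sum\mu_j=0$. Non-zero lengths keep their signs. By Lemma \ref{lem-local}, exactly one of the two splittings of each crossing acquires a positive length. So our solutions correspond bijectively to the choices, for each $W$, of a regular tree with positive lengths, and multiplicities are preserved. The moments around each $W$ are now general. The total multiplicity is thus the product over $W$ of the sums in Lemma \ref{lem-local}, which does not depend on $\xi$.

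\textbf{Case B: a leg $j$ has length zero at $\xi_0$.} Let $i=|j|$. The only wall through $\xi_0$ is $l_j=0$, so any rational form vanishing at $\xi_0$ is a multiple of $l_j$. If such a form is unchanged by sliding $p_i$, it is identically zero. This applies to $l_j+l_{-j}$ and to every length other than $l_{\pm j}$. Hence a solution with limit $\Gamma_0$ has the same graph and the same slopes as $\Gamma_0$. The only degeneration is that the $i$-th marking reaches a vertex $V$.

The complement in $\Gamma_0$ of the other markings contains a unique cycle $\gamma$, given by the path from the leaf $-j$ to the leaf $j$. Say that $\gamma$ arrives at $V$ with slope $v$ and leaves with slope $u$. By Definition \ref{def-solution}(b), the $i$-th marking of a solution with limit $\Gamma_0$ lies on one of these two half-edges.

Fix $\xi$ and drop the $i$-th point condition. The curves near $\Gamma_0$ with the same graph and slopes then form a one-parameter family. It is obtained from our type by adding $\eta$ to $\mu_j$ and $-\eta$ to $\mu_{-j}$. Crossings persist in this family, since changing $\eta$ amounts to moving $p_i$. The moment of every edge of $\gamma$ increases by $\eta$, so $V$ moves with a constant velocity $\omega$ such that
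$$\det(\omega,u)=\det(\omega,v)=1.$$
Thus $u$ and $v$ point to the same side of $\omega$, and the translates by $\RR\omega$ of the broken line $(V-\RR_{\geqslant0}v)\cup(V+\RR_{\geqslant0}u)$ partition the plane. Exactly one of them contains $p_i$, and $p_i$ is not at its corner because $l_j(\xi)\neq0$. So for every generic $\xi$ near $\xi_0$, exactly one solution has limit $\Gamma_0$, and its multiplicity is that of $\Gamma_0$.
\end{proof}

\end{document}
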